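\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmcone}{\mbox{\rm CMC}-$1$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[CMC-1 surfaces of low total curvature: a short proof]{
  A short proof of the classification of mean curvature 1 surfaces
  in hyperbolic 3-space with low total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

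\begin{document}

\begin{abstract}
 Rossman, Umehara and Yamada determined the complete constant mean
 curvature $1$ (\cmcone{}) surfaces in hyperbolic $3$-space whose total
 absolute curvature does not exceed $4\pi$. We give a short proof of
 their theorem. It also shows that their lower bound for genus zero
 surfaces with an odd number $n\geq 3$ of ends is never attained.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the paper \cite{ruy} of Rossman, Umehara and Yamada
on complete \cmcone{} (constant mean curvature $1$) immersions $f$ into
hyperbolic $3$-space $H^3$ with small {\em total absolute curvature\/}
$\TA(f)=\int(-K)\,dA$. For a minimal surface in $\R^3$, a bound on the
total curvature is a bound on the degree of the Gauss map. The
corresponding map in $H^3$, the secondary Gauss map $g$, is in general
multivalued and has no degree, and this makes classification harder.
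In Section~\ref{sec:four-pi} we give a new proof of the main result of
\cite{ruy}:

\begin{theorem}[Rossman, Umehara and Yamada]\label{thm:main}
 A complete \cmcone{} immersion $f\colon M\to H^3$ of a connected
 surface with $\TA(f)\leq 4\pi$ is one of the following\/{\rm:}
 \begin{itemize}
  \item a horosphere,
  \item an Enneper cousin,
  \item an embedded catenoid cousin,
  \item a $\delta$-fold cover, defined on $\C\setminus\{0\}$, of an
        embedded catenoid cousin whose own secondary Gauss map is
        $z^\mu$ with $0<\mu\leq 1/\delta$,
  \item a warped catenoid cousin whose secondary Gauss map is injective.
 \end{itemize}
\end{theorem}

These surfaces are recalled at the end of Section~\ref{sec:prelim}.

The proof in \cite{ruy} is the only complete one that we know of. It
reduces the problem to four topological types, as we also do. For the
punctured torus it uses a nonexistence result of \cite{flux} and a count
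of branch points. For two ends it separates three cases according to the
poles of the Hopf differential, and uses classification theorems from
\cite{uy1} and \cite{partI}. For three ends it uses a trace inequality
from \cite{uy2}, and then finds $g$ explicitly by a computation in four
steps. The last two types also require three propositions on spherical
metrics with conical singularities. The later study of trinoids by
hypergeometric equations \cite{bps,fkkruy} offers another approach to
three ends, but assumes that the ends are embedded.

We need none of these results. Starting from Bryant's representation and
his normal form at an end, we prove one local lemma and then work
directly with the entries of $F^{-1}dF$ and $dF\,F^{-1}$, where $F$ is
the holomorphic lift of $f$.
\begin{itemize}
 \item On a punctured torus, $dF\,F^{-1}$ would provide two independent
       holomorphic $1$-forms on the closed torus.
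 \item With two ends, two entries of $F^{-1}dF$ are given by polynomials
       of degree at most one, by Liouville's theorem. Regular and
       irregular ends are treated together.
 \item With three ends, a diagonal entry of $F^{-1}dF$ would be a
       meromorphic $1$-form whose residues are all positive. There is no
       need to find $g$.
\end{itemize}
The umbilic points play no role. The third argument works for any odd
number $2m+1\geq 3$ of ends, so we present it in that generality in
Section~\ref{sec:odd}. It shows that the inequality $\TA(f)\geq 4\pi m$
of \cite[Theorem~4.1]{ruy} is strict, which is proved there for $m=1$.

Several ideas come from earlier work. The local Lemma~\ref{lem:local} and
its corollary are in substance due to Umehara and Yamada \cite{uy1}. The
residue of $dF\,F^{-1}$ is the flux introduced in \cite{flux}. The
recursion \eqref{eq:recursion} is the logarithmic obstruction which
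\cite{ruy} applies in one of its cases. The spinors of
Section~\ref{sec:odd} appear in \cite{Bryant,bps}. Reading a relation in
$\SU(2)$ as a broken geodesic, which in the extremal case lies on a great
circle, is the method of Mondello and Panov \cite{mp}. What we add is the
growth argument for two ends, the positive residue argument, and the
direct use of the flux forms on the torus.

\section{Preliminaries}\label{sec:prelim}

A complete totally umbilic \cmcone{} surface is a horosphere. So from now
on $f\colon M\to H^3$ is a conformal \cmcone{} immersion of a connected
Riemann surface which is {\em not totally umbilic}. We write $ds^2$ for
the induced metric, $K$ for its curvature and $\widetilde M$ for the
universal cover, and we use the model
$H^3=\{aa^*\,|\,a\in\SL(2,\C)\}$. Apart from the description of the
examples, we quote only the following two basic facts, which are also the
starting point of \cite{ruy}.

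\begin{fact}[Bryant \cite{Bryant}; see also \cite{uy1}]\label{fact:rep}
 There is a holomorphic map $F\colon\widetilde M\to\SL(2,\C)$, called a
 {\em lift}, such that $f=FF^*$ and
 \begin{equation}\label{eq:bryant}
   F^{-1}dF=\begin{pmatrix} g&-g^2\\ 1&-g\end{pmatrix}\omega\;.
 \end{equation}
 Here the {\em secondary Gauss map\/} $g$ is a nonconstant meromorphic
 function and $\omega$ is a holomorphic $1$-form on $\widetilde M$, and
 \begin{equation}\label{eq:metric}
   ds=(1+|g|^2)\,|\omega|\;,\qquad
   (-K)\,ds^2=\frac{4\,|dg|^2}{(1+|g|^2)^2}\;.
 \end{equation}
 The {\em Hopf differential\/} $Q=\omega\,dg\not\equiv0$ is holomorphic
 and single-valued on $M$. The lift is unique up to $F\mapsto Fa^{-1}$
 with $a\in\SU(2)$.
\end{fact}

By \eqref{eq:bryant}, the change $F\mapsto Fa^{-1}$ with $a=(a_{ij})$ has
the effect
\begin{equation}\label{eq:change}
  g\mapsto\frac{a_{11}g+a_{12}}{a_{21}g+a_{22}}\;,\qquad
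  \omega\mapsto(a_{21}g+a_{22})^2\,\omega\;.
\end{equation}
Analytic continuation along a loop in $M$ is such a change of lift.
At a zero of $\omega$, the form $g^2\omega$ is finite and nonzero by
\eqref{eq:metric}. Therefore
\begin{equation}\label{eq:even}
  \text{all zeros of $\omega$ on $\widetilde M$ have even order.}
\end{equation}

Let $(X_k,Y_k)$, $k=1,2$, be the rows of $F$, and let $V$ be the complex
span of $X_1$ and $X_2$. Equation \eqref{eq:bryant} says that
$dX_k=(gX_k+Y_k)\,\omega$ and $dY_k=-g\,dX_k$. It follows that
$X_1\,dX_2-X_2\,dX_1=\omega$, so $\dim V=2$, and that
\begin{equation}\label{eq:ode}
  \omega\; d\Bigl(\frac{dX}{\omega}\Bigr)=Q\,X\qquad(X\in V)\;.
\end{equation}
The same relations give
\[
  dF\,F^{-1}=\frac1\omega
  \begin{pmatrix} dX_1\,dX_2&-(dX_1)^2\\ (dX_2)^2&-dX_1\,dX_2
  \end{pmatrix}\;.
\]
The left-hand side does not depend on the lift, so it is single-valued.
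By bilinearity,
\begin{equation}\label{eq:forms}
  dX\,d\hat X/\omega\quad
  \text{is a holomorphic $1$-form on $M$ for all $X,\hat X\in V$.}
\end{equation}

\begin{fact}[Huber \cite{Huber}, Bryant \cite{Bryant}]\label{fact:ends}
 Suppose that $f$ is complete and $\TA(f)<\infty$. Then
 $M=\overline M\setminus\{p_1,\dots,p_n\}$, where $\overline M$ is a
 compact Riemann surface and $n\geq1$, and $Q$ is meromorphic on
 $\overline M$. For each {\em end\/} $p_j$ there are a lift, a real number
 $l_j>0$ and a local coordinate $z$ of $\overline M$ centered at $p_j$
 such that $g=z^{l_j}$.
\end{fact}

The last assertion is \cite[Proposition~4]{Bryant}. Here and below,
formulas near an end refer to a fixed branch and its continuations around
that end. We call such a lift {\em normalized\/} at $p_j$, and we set
\[
  \eps_j:=l_j-2-\ord_{p_j}Q\;.
\]
For a normalized lift we then have
\begin{equation}\label{eq:normal}
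  g=z^{l_j}\;,\qquad \omega=z^{-\eps_j}\,w(z)\,\frac{dz}{z}\;,\qquad
  ds=|z|^{-\eps_j}\,(1+|z|^{2l_j})\,|w|\,\frac{|dz|}{|z|}\;,
\end{equation}
where $w$ is holomorphic and $w(0)\neq0$. Thus $\eps_j$ measures the
growth of the metric at $p_j$, and completeness gives $\eps_j\geq 0$.
The circle $|z|=r$, viewed as the boundary of the region outside it, has
total geodesic curvature tending to $2\pi\eps_j$ as $r\to0$. So if
$\gamma$ is the genus of $\overline M$, the Gauss-Bonnet formula gives
\begin{equation}\label{eq:gb}
  \frac{\TA(f)}{2\pi}=2\gamma-2+n+\sum_{j=1}^n\eps_j\;.
\end{equation}

It remains to recall the examples. By \eqref{eq:bryant}, the pair $(g,Q)$
determines $f$ up to a rigid motion. The {\em Enneper cousins\/}
\cite{Bryant} are given on $\C$ by $g=z$ and $Q=c\,dz^2$ with $c\neq0$.
The other examples are given on $\C\setminus\{0\}$ by
\begin{equation}\label{eq:cousins}
  g=z^\nu+b\;,\qquad Q=\frac{\delta^2-\nu^2}{4}\,\frac{dz^2}{z^2}
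  \qquad(\delta\in\Z^+,\ 0<\nu\neq\delta,\ b\geq0)\;,
\end{equation}
where $\nu$ is an integer if $b>0$. They have $\TA=4\pi\nu$. For $b=0$
and $\delta=1$ this is a {\em catenoid cousin}, which is embedded when
$\nu<1$ \cite[Example~2]{Bryant}. For $b=0$ and any $\delta$ it is the
cover, by $z\mapsto z^\delta$, of the catenoid cousin with secondary Gauss
map $z^{\nu/\delta}$. For $b>0$ it is a {\em warped catenoid cousin\/}
\cite{uy1,ruy}. (The data in \cite{ruy} differ from \eqref{eq:cousins} by
multiplying $z$ by a constant.)

\section{The classification for $\TA(f)\leq4\pi$}\label{sec:four-pi}

In this section $f$ is complete and $\TA(f)<\infty$. Before proving
Theorem~\ref{thm:main}, we record what it means at an end for $f$ to be
single-valued.

\begin{lemma}\label{lem:local}
 Suppose that, for some lift and some coordinate $z$ centered at an end,
 \[
   \omega=z^{\nu}\,w(z)\,\frac{dz}{z}\;,\qquad
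   Q=q(z)\,\frac{dz^2}{z^2}\;,
 \]
 where $\nu\in\R$, the functions $w$ and $q$ are holomorphic at $0$, and
 $w(0)\neq0$. Then $4q(0)=\delta^2-\nu^2$ for a positive integer $\delta$,
 and $V$ has a basis
 \[
   X_\pm=z^{(\nu\pm\delta)/2}\,\varphi_\pm(z)\;,
 \]
 where $\varphi_\pm$ are holomorphic at $0$ and $\varphi_\pm(0)=1$.
\end{lemma}

\begin{proof}
 With $D=z\,d/dz$, equation \eqref{eq:ode} reads
 \begin{equation}\label{eq:ode-local}
   D^2X-\Bigl(\nu+\frac{Dw}{w}\Bigr)DX=qX\;,
 \end{equation}
 and $z=0$ is a regular singular point. One turn around the end replaces
 $F$ by $Fa^{-1}$ for some $a\in\SU(2)$, and multiplies $\omega$ by a
 constant. Since $g$ is not constant, \eqref{eq:change} gives $a_{21}=0$,
 so $a$ is diagonal. Hence this turn multiplies all elements of $V$ by
 the same number $e^{2\pi i\kappa}$, $\kappa\in\R$. The functions
 $z^{-\kappa}X$ $(X\in V)$ are then single-valued, and they are
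 meromorphic at $0$ because the singular point is regular.

 A two-dimensional space of meromorphic germs has a basis of two elements
 of different orders. So $V$ has a basis $z^{\lambda_\pm}\varphi_\pm(z)$
 with $\varphi_\pm(0)=1$ and $\delta:=\lambda_+-\lambda_-\in\Z^+$.
 The leading terms in \eqref{eq:ode-local} show that $\lambda_\pm$ are
 the two roots of $\lambda^2-\nu\lambda=q(0)$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:ends}
 At each end $p_j$ the following hold.
 \begin{enumerate}
  \item If $\eps_j\leq1$, then $\ord_{p_j}Q\geq-2$.
  \item If $\eps_j<1$, then $l_j=\eps_j$, and for a normalized lift the
        form $g\omega$ has a simple pole with positive residue at $p_j$.
  \item $\eps_j>0$.
 \end{enumerate}
\end{corollary}

\begin{proof}
 If $\eps_j\leq1$, the integer $\ord_{p_j}Q=l_j-2-\eps_j$ exceeds $-3$,
 which is (1). In that case Lemma~\ref{lem:local} applies to
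 \eqref{eq:normal} with $\nu=-\eps_j$. If $0\leq\eps_j<1$, it gives
 $4q(0)=\delta^2-\eps_j^2>0$. Hence $\ord_{p_j}Q=-2$, that is,
 $\eps_j=l_j>0$, and $g\omega=gQ/dg=q(z)\,dz/(l_jz)$ has residue
 $q(0)/l_j>0$. This proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:gb}, the hypothesis is $2\gamma+n+\sum\eps_j\leq4$. Since
every $\eps_j$ is positive, only the four cases in Table~\ref{tab:cases}
can occur.

\begin{table}[ht]
 \begin{tabular}{|c||c|l|}
  \hline
  $(\gamma,n)$ & Bound on $\sum\eps_j$ & Outcome (horosphere omitted)\\
  \hline\hline
  $(1,1)$ & $1$ & No surface\\ \hline
  $(0,1)$ & $3$ & Enneper cousins\\ \hline
  $(0,2)$ & $2$ & The surfaces \eqref{eq:cousins} with $\nu\leq1$\\ \hline
  $(0,3)$ & $1$ & No surface\\ \hline
 \end{tabular}
 \medskip
 \caption{The four cases for $\TA(f)\leq4\pi$.}\label{tab:cases}
\end{table}

\subsection*{The case \boldmath$(\gamma,n)=(1,1)$}
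Since $\eps_1\leq1$, Corollary~\ref{cor:ends}\,(1) allows us to apply
Lemma~\ref{lem:local} to a normalized lift. By \eqref{eq:forms}, the forms
\[
  \frac{(dX_+)^2}{\omega}=O(z^{\delta-1})\,dz\;,\qquad
  \frac{dX_+\,dX_-}{\omega}=O(z^{-1})\,dz
\]
are holomorphic on $M$, and they have at most a simple pole at the only
end. By the residue theorem they are holomorphic on the torus
$\overline M$, and so they are linearly dependent. Thus
$dX_+\,d(c_1X_++c_2X_-)=0$ for some $(c_1,c_2)\neq(0,0)$, and $V$ contains
a nonzero constant. Then \eqref{eq:ode} gives $Q\equiv0$, a contradiction.

\subsection*{The case \boldmath$(\gamma,n)=(0,1)$}
Now $M=\C$, and $g$ is a rational function by Fact~\ref{fact:ends}. Its
degree is $\TA(f)/4\pi$ by \eqref{eq:metric}, hence is $1$. Choosing the
lift so that $g(\infty)=\infty$, we may take $g=z$. Then $Q/dz^2=\omega/dz$
is a polynomial, which has no zeros by \eqref{eq:metric}. So $Q=c\,dz^2$,
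and $f$ is an Enneper cousin.

\subsection*{The case \boldmath$(\gamma,n)=(0,2)$}
Let $M=\C\setminus\{0\}$ with coordinate $z$, where $p_1=0$, $p_2=\infty$
and $\eps_1\leq\eps_2$. Then $\eps_1\leq1$ and $\eps_2<2$. Take a lift
normalized at $0$ and apply a change \eqref{eq:change} that replaces $g$
by $1/g$. Now $g$ is $z^{-l_1}$ times a nonvanishing holomorphic function
near $0$. Since $\ord_0Q\geq-2$ by Corollary~\ref{cor:ends}\,(1), and
$\omega=Q/dg$, we can write
\[
  \omega=z^{\nu}\,w(z)\,\frac{dz}{z}\;,\qquad
  g\omega=h(z)\,\frac{dz}{z}\qquad(\nu\geq l_1>0)\;,
\]
with $w$ and $h$ holomorphic at $0$ and $w(0)\neq0$. These two functions
are holomorphic on $\widetilde M$, and a loop around $0$ generates
$\pi_1(M)$, so they are entire.

Both $|\omega|$ and $|g\omega|$ are at most $ds$, and
$ds=O(|z|^{\eps_2})\,|dz/z|$ at $\infty$ by \eqref{eq:normal}. As
$\eps_2<2$ and $\nu>0$, Liouville's theorem shows that $w$ and $h$ are
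polynomials of degree at most one. By \eqref{eq:even} and $w(0)\neq0$, the
polynomial $w$ has no simple zero, so it is a constant $c\neq0$. Writing
$h=c\,(A+Bz)$, we obtain
\[
  g=z^{-\nu}(A+Bz)\;,\qquad Q=(q_0+q_1z)\,\frac{dz^2}{z^2}\;,
\]
where $q_0=-c\nu A$ and $q_1=c\,(1-\nu)B$.

By Lemma~\ref{lem:local}, $4q_0=\delta^2-\nu^2$ with $\delta\in\Z^+$, and
\eqref{eq:ode-local} has a solution
$X_-=z^{(\nu-\delta)/2}\sum_{k\geq0}x_kz^k$ with $x_0=1$. Comparing
coefficients gives
\begin{equation}\label{eq:recursion}
  k(k-\delta)\,x_k=q_1\,x_{k-1}\qquad(k\geq1)\;.
\end{equation}
If $q_1\neq0$, then $x_0,\dots,x_{\delta-1}$ are all nonzero, and
\eqref{eq:recursion} fails for $k=\delta$. Hence $q_1=0$, so $B=0$ or
$\nu=1$. In either case $g=Az^{-\nu}+B$, and $Q\not\equiv0$ gives $A\neq0$
and $\nu\neq\delta$.

Multiply $g$ by a constant of modulus one, using a diagonal change of
lift, and replace $z$ by $C/z$ for a suitable constant $C$. This brings
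$(g,Q)$ to the form \eqref{eq:cousins} with $b=|B|$, and $\TA(f)\leq4\pi$
means that $\nu\leq1$. If $b>0$, then $\nu=1$, and $f$ is a warped
catenoid cousin with the injective secondary Gauss map $z+b$. If $b=0$,
then $f$ is the $\delta$-fold cover of the catenoid cousin with secondary
Gauss map $z^\mu$, where $\mu=\nu/\delta\leq1/\delta$. Since
$\nu\neq\delta$, we have $\mu<1$, so this catenoid cousin is embedded.

\subsection*{The case \boldmath$(\gamma,n)=(0,3)$}
This is excluded by Theorem~\ref{thm:odd} below, with $m=1$.
\end{proof}

\section{A strict inequality for an odd number of ends}\label{sec:odd}

For genus zero, \eqref{eq:gb} and Corollary~\ref{cor:ends}\,(3) give the
strict Cohn-Vossen inequality $\TA(f)>2\pi(n-2)$ of \cite{uy1}. When
$n\geq3$ is odd, a further $2\pi$ can be added:

\begin{theorem}\label{thm:odd}
 Let $f\colon(\C\cup\{\infty\})\setminus\{p_1,\dots,p_n\}\to H^3$ be a
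 complete conformal \cmcone{} immersion with $n=2m+1$ ends, $m\geq1$. Then
 \[
   \TA(f)>4\pi m\;.
 \]
\end{theorem}

\begin{proof}
Suppose that $\TA(f)\leq4\pi m$. The surface is not a horosphere, so
\eqref{eq:gb} applies and gives
\begin{equation}\label{eq:sum}
  \eps_1+\dots+\eps_n\leq1\;.
\end{equation}
By Corollary~\ref{cor:ends}, we have $0<\eps_j<1$ and $l_j=\eps_j$ for
all $j$.

\subsection*{Step 1}
We compute the monodromy. Let $p_n=\infty$, and let $x$ be the coordinate
of $\C\supset M$. By \eqref{eq:even}, $\omega=u^2\,dx$ for a holomorphic
function $u$ on $\widetilde M$. Put
\[
  s=\begin{pmatrix} gu\\ u\end{pmatrix}\;.
\]
The components of $s$ are holomorphic and linearly independent, and the
change of lift \eqref{eq:change} replaces $s$ by $\pm as$. Choose loops
$\tau_1,\dots,\tau_n$ generating $\pi_1(M)$, with $\tau_1\cdots\tau_n=1$,
where $\tau_j$ follows a path toward $p_j$, turns once positively around
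$p_j$, and returns. Continuation along $\tau_j$ replaces $s$ by $A_js$ for
a unique $A_j\in\SU(2)$, and $A_1\cdots A_n=\id$.

Take $a_j\in\SU(2)$ so that $Fa_j^{-1}$, continued along the $j$-th path,
is normalized at $p_j$. We may choose $F$ so that $a_1=\id$. In the
coordinate $z$ of \eqref{eq:normal}, the function $dx/dz$ has order $0$ or
$-2$ at $p_j$, so it has a single-valued square root there. Hence the two
components of $a_js$ are $z^{(\eps_j-1)/2}$ and $z^{(-\eps_j-1)/2}$ times
single-valued functions. One turn multiplies them by $-e^{i\pi\eps_j}$ and
$-e^{-i\pi\eps_j}$, that is,
\[
  A_j=-\exp(\pi\eps_jN_j)\;,\qquad N_j:=a_j^{-1}\diag(i,-i)\,a_j\;.
\]
Since $n$ is odd, we conclude that
\begin{equation}\label{eq:product}
  \exp(\pi\eps_1N_1)\cdots\exp(\pi\eps_nN_n)=-\id\;.
\end{equation}

\subsection*{Step 2}
Regard $\SU(2)$ as the unit $3$-sphere. Left translations are isometries,
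and $\exp(tN_j)=(\cos t)\id+(\sin t)N_j$ is a great circle of unit speed.
Let $P_j$ be the product of the first $j$ factors in \eqref{eq:product},
with $P_0=\id$. The arcs
\[
  t\mapsto P_{j-1}\exp(tN_j)\qquad(0\leq t\leq\pi\eps_j\,,\ j=1,\dots,n)
\]
form a path from $\id$ to its antipode $-\id$, of length at most $\pi$ by
\eqref{eq:sum}. This is a shortest path, so it has no corners. Its
incoming and outgoing velocities at $P_j$ $(0<j<n)$ are $P_jN_j$ and
$P_jN_{j+1}$. Therefore every $N_j$ equals $N_1=\diag(i,-i)$, and all the
matrices $a_j$ and $A_j$ are diagonal.

By \eqref{eq:change}, a diagonal matrix leaves $g\omega$ unchanged. Since
the $A_j$ are diagonal, $g\omega$ is a single-valued holomorphic $1$-form
on $M$. Since the $a_j$ are diagonal, it agrees near each $p_j$ with the
form $g\omega$ of a normalized lift. By Corollary~\ref{cor:ends}\,(2), it
has a simple pole with positive residue at every end. This contradicts the
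residue theorem.
\end{proof}

\begin{remark*}
 In \cite{uy2,ruy}, the sign of the eigenvalues of the monodromy is found
 by deforming a differential equation; above, it is read off from $s$. For
 spherical metrics with diagonal monodromy it is usual to apply the
 residue theorem to $dg/g$ (see \cite{cwwx,Eremenko}). That form can have
 further poles in $M$, whereas $g\omega=Q/(dg/g)$ has none.
\end{remark*}

\begin{remark*}
 For $m=1$ the constant in Theorem~\ref{thm:odd} cannot be raised, since
 there are trinoids with total absolute curvature arbitrarily close to
 $4\pi$ \cite{uy2,survey}. We make no claim about sharpness for $m\geq2$.
\end{remark*}

\end{document}
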